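\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\tB}{\widetilde{\mathsf{B}}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\tDiff}{\widetilde{\mathrm{Diff}}}
\newcommand{\tM}{\widetilde{\mathcal{M}}^{h}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}

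\begin{document}

\title[The Rezk completion of bordisms and tangles]{The Rezk completion of the higher categories of bordisms and tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Rezk completion of the $(\infty,\infty)$-category of smooth bordisms, or of tangles of any positive codimension, is obtained by replacing fibre bundles with $h$-block bundles. For bordisms, the spaces of morphisms are therefore the block moduli spaces of surgery theory. For finite $n\ge6$, we determine the invertible morphisms of the completed $(\infty,n)$-category and the homotopy groups of all its spaces of morphisms.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Baez and Dolan \cite{BD} proposed that compact manifolds with corners should form a higher category, in which a $j$-morphism is a $j$-dimensional bordism and composition is gluing. Lurie \cite{Lurie} and Calaque--Scheimbauer \cite{CS} made this precise in two steps. The first step is geometric. It produces an $n$-fold Segal space whose spaces of morphisms are the moduli spaces $\coprod_M B\Diff_\partial(M)$. This Segal space is in general not complete, because an invertible bordism need not come from a diffeomorphism \cite[Warning 2.2.8]{Lurie}. The second step is formal: the $(\infty,n)$-category $\Bord_n$ is defined to be the Rezk completion.

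Completion preserves the spaces of $n$-morphisms with given boundary, but it modifies the lower ones, and the problem is to say what they become. In dimension $n-1$ one obtains the classifying space of the category of invertible bordisms, which for $n\ge6$ are the $h$-cobordisms; see \cite{Lurie,AF,Mezher}, and the study of $h$-cobordism categories by Raptis--Steimle \cite{RS}. In lower dimensions the modifications accumulate. Apart from Lurie's remarks on the action of $PL(n)$ on the framed bordism category \cite[\S2.4]{Lurie}, which bear on the space of objects, we know of no description in the literature.

The problem is most acute for $\Bord_\infty=\colim_n\Bord_n$, which is an $(\infty,\infty)$-category in the inductive sense of \cite{Goldthorpe,ORW}. It has no top dimension, so none of its spaces of morphisms is given by the construction. The recent approach of Haugseng--Nikolaus \cite[\S5.1]{HN} also passes through an abstract completion. What is understood is the result of inverting all morphisms, which is the infinite loop space of a Thom spectrum \cite{GMTW,SP}.

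In this paper we solve the problem for $n=\infty$, and deduce the homotopy groups for finite $n\ge6$. We treat bordisms embedded with any fixed codimension $1\le N\le\infty$. Thus $N=\infty$ gives abstract bordisms, and finite $N$ gives tangles. For finite $N$, the term ``$h$-cobordism'' includes the corresponding condition on the complement.

In the Segal space $\B$ of bordisms, a family parametrized by a cube is a fibre bundle. We enlarge $\B$ to an object $\tB$ by allowing $h$-block bundles. These are manifolds over the cube that are products near its faces, and for which every inclusion of faces induces a homotopy equivalence. Our main result combines Theorems~\ref{complete} and~\ref{completion}.

\begin{thmA}
For $1\le N\le\infty$, the object $\tB$ is a complete $\infty$-fold Segal space, and the inclusion $\B\to\tB$ induces an equivalence $\Bord_\infty\simeq\tB$.
\end{thmA}

Block bundles are the families of manifolds that surgery theory classifies \cite{Quinn,BLR,WWsurvey}. Their structure group is the group $\tDiff_\partial(M)$ of block diffeomorphisms. The moduli space of $h$-block bundles was introduced and compared with $B\tDiff(M)$ by Mu\~noz-Ech\'aniz \cite{ME}. We obtain the following as Theorem~\ref{block}.

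\begin{thmB}
Let $N=\infty$. The space of $d$-morphisms of $\Bord_\infty$ with given source and target is the $h$-block moduli space of compact $d$-manifolds with the corresponding boundary. If $d\ge5$ and $M$ is connected with $\Wh(\pi_1M)=0$, the component of $M$ is $B\tDiff_\partial(M)$.
\end{thmB}

For finite $n$, the completion interpolates between diffeomorphisms and block diffeomorphisms. We write $\Bord_n(b)$ for the space of morphisms with boundary $b$.

\begin{thmC}
Let $6\le n<\infty$ and $1\le N\le\infty$. A bordism of any dimension between $1$ and $n$ is invertible in $\Bord_n$ if and only if it is an $h$-cobordism. Moreover, let $M$ be a $d$-morphism with boundary $b$, and let $k=n-d\ge0$.
\begin{enumerate}
\item The map $\Bord_n(b)\to\tB(b)$ is $k$-connected.
\item For $k\ge1$, the $k$-fold loop space of $\Bord_n(b)$ at $M$ is the ordinary moduli space of $h$-cobordisms from $M\times I^{k-1}$ to itself.
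\item The fibre of $\Bord_n(b)\to\Bord_{n+1}(b)$ over $M$ is $(k-1)$-connected, and its $k$-fold loop space is the space of $h$-cobordisms on $M\times I^k$.
\end{enumerate}
\end{thmC}

The first assertion is Theorem~\ref{invertible}, and the rest is Theorem~\ref{finite}.

The proofs rest on two features of the model. First, $\B$ and $\tB$ have the same vertices, which reduces the comparison to a question about invertible cells. Second, both bordisms and families live over cubes, so an $h$-cobordism is literally a path in $\tB$. Spaces of manifolds over cells go back to Quinn \cite{Quinn}, and a cubical treatment of block diffeomorphisms can be found in \cite{Hertl}. We single out a class of cells in advance and use the two-out-of-six property to show that it contains all equivalences; this device is the saturation condition for complicial sets \cite{Riehl,OR}. The substantial geometric inputs are the $s$-cobordism theorem and Cerf's pseudoisotopy theorem.

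\subsection*{The case of finite $n$}
Theorem C describes all homotopy groups of $\Bord_n(b)$ in terms of manifolds, but it does not give a geometric model for the whole of $\Bord_n$, and it does not cover $n\le5$. Part (3) resembles the Weiss--Williams filtration by bounded diffeomorphisms of $M\times\R^k$ \cite{WW}. We do not prove a comparison between the two.

\section{The Segal spaces of bundles and of $h$-block bundles}

In this section, we construct $\B$ and $\tB$, show that both are $\infty$-fold Segal spaces, and show that the second is complete. Spaces are modelled by cubical sets. Our conventions on these and on Segal spaces are in Appendix~\ref{appSegal}. We fix $1\le N\le\infty$ and write $I=[0,1]$.

\subsection{Families of bordisms}

\begin{notn}
Let $U\subset\R^m$ be open, with coordinates $z_1,\dots,z_m$.
\begin{itemize}
\item A \emph{manifold over $U$} is a smooth $m$-dimensional submanifold $W\subset U\times\R^N$, without boundary, whose projection to $U$ is proper. If $N=\infty$, we require $W\subset U\times\R^{N'}$ for some finite $N'$.
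\item For $A\subset U$, we put $W_A=W\cap(A\times\R^N)$ and $W^c_A=(A\times\R^N)\setminus W$.
\item For a map $\rho\colon U'\to U$, we put $\rho^*W=(\rho\times\id)^{-1}(W)$. This is a manifold over $U'$ if $\rho$ is smooth and transverse to $W\to U$.
\item We say that $W$ is \emph{independent of $z_i$} over an open set if $\partial/\partial z_i$ is tangent to $W$ there. The fibres $W_z\subset\R^N$ are then locally constant in the $i$-th direction.
\item A manifold over $\R^m$ is \emph{collared} if, for some $\epsilon>0$ and all $i$, it is independent of $z_i$ where $z_i\notin[\epsilon,1-\epsilon]$.
\end{itemize}
\end{notn}

\begin{defn}
An inclusion $A\subset A'$ of subsets of $U$ is a \emph{$W$-equivalence} if $W_A\to W_{A'}$ is a homotopy equivalence and, when $N<\infty$, so is $W^c_A\to W^c_{A'}$.
\end{defn}

\begin{rmk}\label{gluing}
The $W$-equivalences satisfy two-out-of-three and two-out-of-six. Suppose that $W$ is independent of each $z_i$ near the hyperplanes $z_i\in\mathbb Z$. Then inclusions of subcomplexes of the unit cubical grid induce cofibrations, so the gluing lemma applies: if $A\subset A'$, $C\subset C'$ and $A\cap C\subset A'\cap C'$ are $W$-equivalences of subcomplexes, then so is $A\cup C\subset A'\cup C'$.
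\end{rmk}

Let $\Delta^\infty$ be the category of sequences $p=([p_1],[p_2],\dots)$ in $\Delta$ with $p_i=0$ for large $i$.

\begin{defn}\label{family}
Let $p\in\Delta^\infty$, with $p_i=0$ for $i>n$. An \emph{$l$-parameter family of shape $p$} consists of smooth functions
\[0=t^i_0\le t^i_1\le\dots\le t^i_{p_i}\colon\R^l\to\R\qquad(1\le i\le n),\]
called \emph{cuts}, and a manifold $W$ over $\R^n\times\R^l$, with coordinates $(x,s)$. We require that for some $\epsilon>0$:
\begin{enumerate}
\item $W$ and the cuts are independent of $s_k$ where $s_k\notin[\epsilon,1-\epsilon]$;
\item $W$ is independent of $x_i,\dots,x_n$ where $x_i$ has distance less than $\epsilon$ from
\[(-\infty,0]\cup\{t^i_0(s),\dots,t^i_{p_i}(s)\}\cup[t^i_{p_i}(s),\infty).\]
\end{enumerate}
\end{defn}

By (2), increasing $n$ only multiplies $W$ by $\R$, so the choice of $n$ plays no role. We will change families by maps that fail to be smooth at the cuts. The next lemma shows that this is harmless.

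\begin{lem}\label{reparam}
Let $(W,t)$ be an $l$-parameter family, and let $\phi^i\colon\R\times\R^l\times\R^{l'}\to\R$ be continuous for $1\le i\le n$. Suppose that $\phi^i$ is smooth, with $\partial\phi^i/\partial x>0$, near every point $(x,s,u)$ at which its value is not one of the $t^i_r(s)$. Put
\[\Phi(x,s,u)=(\phi^1(x_1,s,u),\dots,\phi^n(x_n,s,u),s).\]
Then $\Phi^*W$ is a manifold over $\R^n\times\R^{l+l'}$. If $W\to\R^l$ is a submersion, so is $\Phi^*W\to\R^{l+l'}$.
\end{lem}

\begin{proof}
Properness is preserved by pullback, and the other claims are local. Suppose that $\phi^i$ takes the value of a cut at a given point. Since $W$ is independent of $x_i$ near that cut, we may replace $\phi^i$ near the point by the translation with the same value, without changing $\Phi^*W$. After these replacements, $(\Phi,u)$ is a local diffeomorphism over $\R^{l+l'}$.
\end{proof}

The families of shape $p$ form a cubical set. Faces are given by restriction to $s_k=0,1$, and degeneracies by pullback along projections. An operator $\theta\colon[q]\to[p_i]$ acts as follows. The new cuts in direction $i$ are $t^i_{\theta(r)}-t^i_{\theta(0)}$, and $\theta^*W$ is the pullback of $W$ along
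\[x_i\longmapsto\operatorname{median}\bigl(t^i_{\theta(0)}(s),\ x_i+t^i_{\theta(0)}(s),\ t^i_{\theta(q)}(s)\bigr).\]
In words, we keep the part between two cuts and extend it by cylinders. By Lemma~\ref{reparam}, this defines a functor from $(\Delta^\infty)^{\mathrm{op}}$ to cubical sets.

\begin{defn}
An $l$-parameter family $(W,t)$ of shape $p$ is
\begin{enumerate}
\item a \emph{bundle} if $W\to\R^l$ is a submersion;
\item an \emph{$h$-block bundle} if $\R^n\times\{v\}\subset\R^n\times\sigma$ is a $\theta^*W$-equivalence for every operator $\theta$, every face $\sigma\subset I^l$ and every vertex $v$ of $\sigma$.
\end{enumerate}
We denote the corresponding cubical sets by $\B_p$ and $\tB_p$.
\end{defn}

Both conditions are preserved by all operators. In (2) it suffices to consider \emph{inert} operators, meaning inclusions of subintervals in each variable, since $\theta^*W$ depends only on the extreme values of $\theta$. By the isotopy extension theorem, a bundle is trivial over $I^l$ together with its complement. Hence $\B\subset\tB$.

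\begin{rmk}
The restriction $\B^{(n)}$ of $\B$ to the first $n$ variables is the usual $n$-fold Segal space of bordisms \cite{Lurie,CS}, with three customary changes of presentation. Manifolds are cylindrical near the cuts, as in \cite{SP}. The part outside the extreme cuts is discarded, as in the reduced category of \cite{GMTW}. Smooth families are parametrized by cubes. We take this presentation as our definition.
\end{rmk}

\subsection{The Segal condition}

\begin{thm}\label{segal}
Both $\B$ and $\tB$ are $\infty$-fold Segal spaces.
\end{thm}

The proof has two ingredients. The first removes the freedom in the position of the cuts. For $X\in\{\B,\tB\}$, let $X^1_p\subset X_p$ consist of the families with $t^i_r=r$ for all $i$ and $r$. These subsets are stable under inert operators.

\begin{lem}\label{unit}
There is a strong deformation retraction of $X_p$ onto $X^1_p$ that commutes with inert operators.
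\end{lem}

\begin{proof}
Fix a smooth function $\alpha\colon\R\to I$ that is $0$ near $(-\infty,0]$, is $1$ near $[1,\infty)$, and has $\alpha'>0$ where $0<\alpha<1$. Given an $l$-cube $(W,t)$, put
\[\tau^i_r(s,u)=(1-\alpha(u))\,t^i_r(s)+\alpha(u)\,r.\]
Let $\phi^i(-,s,u)$ send $\tau^i_r(s,u)$ to $t^i_r(s)$, be affine between these points, and have slope $1$ beyond them. It is well defined and continuous, since two of the new cuts can only coincide if the old ones do. By Lemma~\ref{reparam}, $(\Phi^*W,\tau)$ is an $(l+1)$-parameter family, and it is a bundle if $(W,t)$ is one.

This family equals $(W,t)$ at $u=0$ and has unit cuts at $u=1$. It is independent of $u$ if $(W,t)$ has unit cuts. The construction commutes with cubical operators and with inert operators.

Finally, let $\sigma\subset I^l$ and $\sigma'\subset I$ be faces. The map $\Phi\colon\R^n\times\sigma\times\sigma'\to\R^n\times\sigma$ is proper. Each point inverse is a family of nonempty boxes that vary continuously with $u\in\sigma'$, so it is contractible. By Theorem~\ref{lacher}, $\Phi$ induces homotopy equivalences on the manifolds over these sets, and on their complements. Hence the construction preserves $h$-block bundles.
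\end{proof}

\begin{notn}
Write $1^j=([1],\dots,[1],[0],\dots)$, with $j$ entries $[1]$, and put
\[G_j=\B^1_{1^j},\qquad\tG_j=\tB^1_{1^j}.\]
Their $l$-cubes are collared manifolds over $\R^{j+l}$. Restriction to $x_j=0$ and $x_j=1$ defines source and target maps. By Definition~\ref{family}(2), these satisfy the globular identities strictly. We put $\partial G_0=*$ and $\partial G_j=G_{j-1}\times_{\partial G_{j-1}}G_{j-1}$, and write $G_j(b)$ for the fibre of $G_j\to\partial G_j$ over a vertex $b$. We use the same notation for $\tG$.

The cubical sets $G_j$ and $\tG_j$ have the same vertices, which we call \emph{$j$-cells}.
\end{notn}

The second ingredient is the following, which is proved in Appendix~\ref{appCollared}.

\begin{prop}\label{fibrant}
For all $j\ge0$, the maps $G_j\to\partial G_j$ and $\tG_j\to\partial\tG_j$ are Kan fibrations.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{segal}]
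We treat $\tB$; the argument for $\B$ is the same. Let $T_p$ be the finite globular set whose $j$-cells are the boxes
\[[r_1-1,r_1]\times\dots\times[r_j-1,r_j]\times\{r\},\qquad1\le r_i\le p_i,\quad0\le r\le p_{j+1}.\]
Restriction to these boxes gives an isomorphism $\tB^1_p\cong\Hom(T_p,\tG)$, natural for inert operators. Indeed, compatible pieces glue to a smooth manifold because they are collared, and the result is an $h$-block bundle by Remark~\ref{gluing}.

An inclusion of finite globular sets is obtained by attaching cells one at a time. By Proposition~\ref{fibrant}, $\Hom(-,\tG)$ sends it to a fibration between Kan cubical sets. Cutting $T_p$ along one hyperplane presents it as a pushout of inclusions. So the Segal squares of $\tB^1$ are homotopy pullbacks. If $p_i=0$, then $T_p$ does not depend on $p_{i+1},p_{i+2},\dots$, which gives essential constancy. Both conditions can be checked on inert operators, so they pass to $\tB$ by Lemma~\ref{unit}.
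\end{proof}

\begin{rmk}\label{dictionary}
The proof identifies the spaces of $j$-morphisms with boundary $b$ as $\B(b)\simeq G_j(b)$ and $\tB(b)\simeq\tG_j(b)$. For $N=\infty$, the Whitney embedding theorem gives the familiar equivalence $G_j(b)\simeq\coprod_MB\Diff_\partial(M)$.

The retraction of Lemma~\ref{unit} sends the identity of $M$ to the cylinder $c(M)=M\times\R$. It sends the composite of two cells $W$ and $W'$ to their concatenation, rescaled to unit length, which we denote by $W\cup W'$. We often identify a $j$-cell with its compact part over $I^j$, and write $M\times I^k$ for $c^k(M)$.
\end{rmk}

\begin{defn}
For $n\le\infty$, we let $\Bord_n$ be the completion of $\B^{(n)}$, where $\B^{(\infty)}=\B$. By Lemma~\ref{colimit}, $\Bord_\infty\simeq\colim_n\Bord_n$.
\end{defn}

\subsection{The completeness of $h$-block bundles}

\begin{defn}
A $(j+1)$-cell $W$ is an \emph{$h$-cobordism} if $I^j\times\{e\}\subset I^{j+1}$ is a $W$-equivalence for $e=0,1$.
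\end{defn}

\begin{thm}\label{complete}
The $\infty$-fold Segal space $\tB$ is complete, and a cell is invertible in $\tB$ if and only if it is an $h$-cobordism.
\end{thm}

The main point is that the $h$-cobordisms form a path space.

\begin{prop}\label{paths}
The $h$-cobordisms are the vertices of a union of components $\tG^h_{j+1}\subset\tG_{j+1}$, and the cylinder map $c\colon\tG_j\to\tG^h_{j+1}$ is an equivalence.
\end{prop}

\begin{proof}
Let $W$ be an $l$-cube of $\tG_{j+1}$, and let $v$ be a vertex of $I^l$. The inclusions
\[I^j\times\{e\}\times\{v\}\subset I^j\times\{e\}\times I^l\quad\text{and}\quad I^{j+1}\times\{v\}\subset I^{j+1}\times I^l\]
are $W$-equivalences. By two-out-of-three, whether the cell at $v$ is an $h$-cobordism does not depend on $v$. This proves the first claim.

By Proposition~\ref{fibrant}, $c$ is a map of Kan fibrations over $\partial\tG_j$. It therefore suffices to consider the fibres over a vertex $b$. Put $Y=\tG_j(b)$. An $l$-cube of $\tG^h_{j+1}$ over $b$ is a collared manifold $W$ over $\R^j\times\R\times\R^l$ with two properties:
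\begin{itemize}
\item over $\partial I^j\times I^{1+l}$ it is the constant family given by $b$;
\item $I^j\times\{v\}\subset I^j\times\sigma$ is a $W$-equivalence for every face $\sigma\subset I^{1+l}$ and every vertex $v$ of $\sigma$.
\end{itemize}
If we regard $x_{j+1}$ as a parameter, this is exactly a $(1+l)$-cube of $Y$. So the fibre of $\tG^h_{j+1}$ is the path object of the Kan cubical set $Y$, and $c$ is the inclusion of the constant paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
By Proposition~\ref{paths}, the $h$-cobordisms are the cells that lie in the component of an identity. In particular they are invertible. Completeness follows from the same proposition once we prove the converse.

Let $W$ be an invertible $(j+1)$-cell. Since the source map is a fibration, we can represent an inverse of $W$ by a cell $W'$ whose source is the target of $W$. Choose $W''$ for $W'$ in the same way. Then $W\cup W'$ and $W'\cup W''$ lie in components of identities, so they are $h$-cobordisms.

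Let $V$ be the concatenation of the three cells, over $I^j\times[0,3]$. Omitting the factor $I^j$, consider
\[\{0\}\subset[0,1]\subset[0,2]\subset[0,3].\]
We know that $\{0\}\subset[0,2]$ and $\{1\}\subset[1,3]$ are $V$-equivalences. By Remark~\ref{gluing}, so is $[0,1]\subset[0,3]$. By two-out-of-six, so is $\{0\}\subset[0,1]$. The symmetric argument applies to the target of $W$.
\end{proof}

\section{The completed categories of bordisms and tangles}

In this section, we identify the invertible cells of $\Bord_n$ and deduce the theorems of the introduction. By Theorem~\ref{complete}, the inclusion $\B\subset\tB$ induces functors $\Bord_n\to\tB^{(n)}$ for all $n\le\infty$.

\subsection{The invertible bordisms}

\begin{thm}\label{invertible}
Let $6\le n\le\infty$ and $0\le j<n$. A $(j+1)$-cell is invertible in $\Bord_n$ if and only if it is an $h$-cobordism.
\end{thm}

In high dimensions, an $h$-cobordism has an inverse up to isotopy; this is Proposition~\ref{highdim}. In low dimensions we use an inverse up to an $h$-cobordism of one dimension more.

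\begin{lem}\label{lowdim}
Let the $(j+1)$-cell $W$ be an $h$-cobordism from $M$ to $M'$. Then there are an $h$-cobordism $W'$ from $M'$ to $M$, and a $(j+2)$-cell from $W\cup W'$ to $c(M)$ that is an $h$-cobordism.
\end{lem}

\begin{proof}
Let $b$ be the boundary of $M$, and regard $W$ as an edge of the Kan cubical set $\tG_j(b)$. Fill the open square whose bottom is $W$ and whose left and top edges are constant at $M$. Call the resulting right edge $E$. Next, fill the open square whose left edge is $E$ and whose top and right edges are constant at $M$. Its bottom edge $W'$ is an $h$-cobordism from $M'$ to $M$.

Glue the two squares along $E$ and rescale. The vertical sides are constant, so the result is a $(j+2)$-cell from $W\cup W'$ to $c(M)$. It is an $h$-cobordism by Remark~\ref{gluing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invertible}]
A cell that is invertible in $\Bord_n$ is invertible in $\tB$, so it is an $h$-cobordism by Theorem~\ref{complete}. For the converse, consider the following statement.
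\begin{itemize}
\item[$(*_j)$] Every $(j+1)$-dimensional $h$-cobordism $W$ can be followed by an $h$-cobordism $W'$ such that $W\cup W'$ is invertible in $\Bord_n$.
\end{itemize}
If $(*_j)$ holds, apply it to $W$ and then to $W'$. Two-out-of-six shows that $W$ is invertible.

For $j\ge5$, the statement $(*_j)$ follows from Proposition~\ref{highdim}. For $j\le4$ we use descending induction. Since $j+2\le n$, the $(j+2)$-cell of Lemma~\ref{lowdim} is invertible in $\Bord_n$. So $W\cup W'$ is equivalent to an identity, and $(*_j)$ holds.
\end{proof}

\subsection{The completion for $n=\infty$}

\begin{thm}\label{completion}
The functor $\Bord_\infty\to\tB$ is an equivalence.
\end{thm}

We prove a statement that also applies to finite $n$.

\begin{prop}\label{connected}
Let $6\le n\le\infty$, let $d\le n$ be finite, and let $b$ be a boundary for $d$-morphisms in $\Bord_n$. Then $\Bord_n(b)\to\tB(b)$ is $(n-d)$-connected. If $n$ is finite, so is $\Bord_n(b)\to\Bord_{n+1}(b)$.
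\end{prop}

\begin{proof}
We check the two hypotheses of Lemma~\ref{criterion}.
\begin{enumerate}
\item By Lemma~\ref{colimit}, every boundary in $\Bord_n$ is equivalent to the image of a vertex $b'$ of some $\partial G_j$. The map $G_j(b')\to\tG_j(b')$ is bijective on vertices. The map $\B(b')\to\Bord_{n+1}(b')$ is surjective on components by Theorem~\ref{DK}. Both factor through $\Bord_n(b')$, which gives the required surjectivity.
\item By Lemma~\ref{colimit}, every morphism of $\Bord_n$ is equivalent to the image of a cell. By Theorems~\ref{complete} and~\ref{invertible}, the same cells are invertible in $\Bord_n$, in $\Bord_{n+1}$ and in $\tB$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{completion}]
By Proposition~\ref{connected}, the functor is an equivalence on every space of morphisms with fixed boundary. By induction on $j$, it is an equivalence on the space of all $j$-morphisms. The Segal conditions and essential constancy then show that it is an equivalence at every $p$.
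\end{proof}

\begin{rmk}\label{groups}
Since $\tG_d(b)$ is Kan, we can read off its homotopy groups. The set $\pi_0\Bord_\infty(b)$ consists of the $d$-cells with boundary $b$, modulo $h$-cobordism. For $l\ge1$, the group $\pi_l(\Bord_\infty(b),M)$ consists of the $h$-cobordisms from $M\times I^{l-1}$ to itself, modulo $h$-cobordism relative to the boundary.
\end{rmk}

\begin{ex}
Let $M=I^d\times\{0\}$, and let $l\ge1$ with $d+l\ge5$. For $N=\infty$, this group is the Kervaire--Milnor group $\Theta_{d+l}$ of homotopy spheres \cite{KM}. For $3\le N<\infty$, it is Levine's group of knotted homotopy $(d+l)$-spheres of codimension $N$ \cite{Levine}.
\end{ex}

\subsection{The comparison with block diffeomorphisms}

Here $N=\infty$. Block bundles are traditionally parametrized by simplices, and we now translate to that language. Fix a vertex $b$ of $\partial G_d$.

\begin{defn}
The \emph{$h$-block moduli space} $\tM(b)$ is the following semisimplicial set. An $l$-simplex is a compact neat $(d+l)$-dimensional submanifold of $I^d\times\Delta^l\times\R^\infty$, collared along the faces, that equals $b\times\Delta^l$ over $\partial I^d$. We require that each inclusion of faces of $\Delta^l$ induce a homotopy equivalence on preimages.
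\end{defn}

For closed manifolds this is the space studied in \cite{ME}. We use the standard facts that it is Kan, and that two simplices with constant boundary are homotopic exactly when they are $h$-cobordant relative to the boundary; see \cite{Quinn,BLR,ME}.

\begin{thm}\label{block}
There is an equivalence $\tM(b)\simeq\Bord_\infty(b)$. If $d\ge5$ and $M$ is connected with $\Wh(\pi_1M)=0$, the component of $M$ is $B\tDiff_\partial(M)$.
\end{thm}

\begin{proof}
Define $\bar\gamma\colon I^l\to\Delta^l$ by
\[\bar\gamma(a)=\bigl(1-a_1,\ a_1(1-a_2),\ \dots,\ a_1\cdots a_{l-1}(1-a_l),\ a_1\cdots a_l\bigr).\]
Let $\gamma=\bar\gamma\circ\alpha^{\times l}\colon\R^l\to\Delta^l$, with $\alpha$ as in Lemma~\ref{unit}. At each point, $d\gamma$ maps onto the tangent space of the smallest face containing the image of that point. So $\gamma^*W$ is a collared manifold for every $l$-simplex $W$. Moreover, $\gamma$ maps each face of $I^l$ onto a face of $\Delta^l$, with boxes as point inverses. By Theorem~\ref{lacher}, $\gamma^*W$ is an $l$-cube of $\tG_d(b)$.

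The quotient map $\bar\gamma$ collapses the coordinates $a_{i+1},\dots,a_l$ on the face $a_i=0$, and the corresponding face of $\gamma^*W$ is degenerate in these coordinates. So the characteristic map of $\gamma^*W$ descends to $\Delta^l$. The faces $a_1=1,\dots,a_l=1$ and $a_l=0$ correspond to the faces $d_0,\dots,d_l$ of $\Delta^l$. We obtain a map $|\tM(b)|\to|\tG_d(b)|$.

By Remark~\ref{groups} and the Whitney embedding theorem, the homotopy groups on both sides are sets of $h$-cobordism classes of the same abstract manifolds. The map $\gamma$ restricts to a diffeomorphism from an open subcube onto the interior of $\Delta^l$. So if $W$ has constant boundary, $\gamma^*W$ differs from $W$ only by a product collar and the position of the corners. The map is therefore a bijection on components and on all homotopy groups. Theorem~\ref{completion} gives the first claim.

Under the further hypotheses, we apply the $s$-cobordism theorem along a sequence of elementary expansions from a vertex to $\Delta^l$. It shows that every simplex in the component of $M$ is diffeomorphic to $M\times\Delta^l$, preserving faces and relative to $b\times\Delta^l$. The component is thus the usual model of $B\tDiff_\partial(M)$ by embedded block bundles, as in \cite[\S2]{ERW}.
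\end{proof}

\subsection{The completion for finite $n$}

For a $j$-cell $P$, let $\mathcal H(P)\subset G_{j+1}$ be the space of bundles of $h$-cobordisms with constant source $P$. For $N=\infty$ this is the usual $h$-cobordism space of \cite{WJR}.

\begin{thm}\label{finite}
Let $6\le n<\infty$, let $M$ be a $d$-cell with boundary $b$, and let $k=n-d\ge0$. Let $b'$ be the boundary of the $n$-cell $P=M\times I^k$.
\begin{enumerate}
\item The map $\Bord_n(b)\to\tG_d(b)$ is $k$-connected.
\item If $k\ge1$, then $\Omega^k_M\Bord_n(b)$ is the union of the components of $G_n(b')$ that consist of $h$-cobordisms.
\item The fibre $F$ of $\Bord_n(b)\to\Bord_{n+1}(b)$ over $M$ is $(k-1)$-connected, and $\Omega^kF\simeq\mathcal H(P)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) and the connectivity in (3) are Proposition~\ref{connected}.

By completeness, the loop space at a morphism is the space of its invertible endomorphisms. Let $k\ge1$ and $m\in\{n,n+1\}$. Iterating, we see that $\Omega^k_M\Bord_m(b)$ is the union of the invertible components of $\Bord_m(b')$. By Theorem~\ref{invertible}, these are the components of the $h$-cobordisms. Since $\Bord_n(b')\simeq G_n(b')$ by Theorem~\ref{DK}, this proves (2).

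It also shows that $\Omega^kF$ is the fibre of $G_n(b')\to\Bord_{n+1}(b')$ over $P$, and this remains true for $k=0$. By completeness, the fibre is the space of pairs formed by a point $P'$ of $G_n(b')$ and an invertible morphism $P\to P'$ in $\Bord_{n+1}$. By Theorems~\ref{DK} and~\ref{invertible}, this is $\mathcal H(P)$.
\end{proof}

\begin{rmk}
For $N=\infty$ and $i\ge1$, the group $\pi_i(\Bord_n(b),M)$ is therefore:
\begin{itemize}
\item for $i<k$, the group of $h$-cobordisms from $M\times I^{i-1}$ to itself, modulo $h$-cobordism relative to the boundary;
\item for $i=k$, the group of such $h$-cobordisms modulo diffeomorphism relative to the boundary;
\item for $i>k$, the group $\pi_{i-k-1}\Diff_\partial(M\times I^k)$.
\end{itemize}
\end{rmk}

\appendix

\section{Technical tools on Segal spaces}\label{appSegal}

\subsection{Cubical sets}
Our cubical sets have faces and degeneracies only. They form a proper model category, monoidal for the geometric product, whose fibrations are the maps with the right lifting property for open boxes. Geometric realization is a Quillen equivalence to spaces \cite[\S8.4]{Cisinski}. In particular, if $Y$ is Kan, then the cubical set $l\mapsto Y_{1+l}$ is a path object for $Y$.

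\subsection{Complete Segal spaces}
Let $n\le\infty$. An \emph{$n$-fold Segal space} is a presheaf of spaces $X$ on the $n$-fold power of $\Delta$, or on $\Delta^\infty$, with two properties. It satisfies the Segal condition in each variable, and $X_{p_1,\dots,p_{i-1},0,\bullet,\bullet,\dots}$ is essentially constant.

We write $X_j=X_{1^j}$ for the space of $j$-morphisms. We put $\partial X_0=*$ and $\partial X_j=X_{j-1}\times_{\partial X_{j-1}}X_{j-1}$, and let $X(b)$ be the fibre of $X_j\to\partial X_j$ over $b$. Here all limits are homotopy limits.

We call $X$ \emph{complete} if each Segal space $X_{1,\dots,1,\bullet,0,\dots}$ is complete in the sense of \cite{Rezk}. This means that, for $j<n$, the degeneracy identifies $X_j$ with the union of the invertible components of $X_{j+1}$. The space of paths from $x$ to $y$ in $X(b)$ is then the union of the invertible components of $X(x,y)$. The \emph{completion} $\eta\colon X\to LX$ is the initial map to a complete object.

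\begin{thm}\label{DK}
Let $X$ be an $n$-fold Segal space, with $n$ finite, and let $b\in\partial X_j$. Then $X(b)\to LX(\eta b)$ is surjective on components for $j\le n$, and is an equivalence for $j=n$.
\end{thm}

For $n=1$ this is due to Rezk \cite[\S14]{Rezk}. In general, one views $X$ as enriched in $(n-1)$-fold Segal spaces \cite{Haugseng}, completes the hom objects, and then applies the enriched completion. The last step is fully faithful and essentially surjective \cite[\S5.6]{GH}, so the statement follows by induction. See also \cite{AF}.

\begin{lem}\label{colimit}
For an $\infty$-fold Segal space $X$, we have $LX\simeq\colim_nL(X^{(n)})$. For any $n\le\infty$ and any $n$-fold Segal space $X$, the maps
\[X(b)\to LX(\eta b),\qquad\partial X_j\to\partial(LX)_j,\qquad X_j\to(LX)_j\]
are surjective on components.
\end{lem}

\begin{proof}
We regard $n$-fold objects as constant in the remaining variables. This is left adjoint to restriction, and both functors preserve Segal objects and complete objects. We have $X\simeq\colim_nX^{(n)}$. Filtered colimits preserve the Segal conditions and essential constancy. They preserve completeness too, since a morphism that is invertible in the colimit is invertible at a finite stage. This proves the first claim.

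Surjectivity of the first map follows from Theorem~\ref{DK}, by passing to the colimit if $n=\infty$. Surjectivity of the other two follows by induction on $j$.
\end{proof}

A map of spaces is \emph{$0$-connected} if it is surjective on components. It is \emph{$k$-connected} if, in addition, it is $(k-1)$-connected on all spaces of paths between two points.

\begin{lem}\label{criterion}
Let $n\le\infty$, and let $f\colon C\to D$ be a map of complete $n$-fold Segal spaces. Suppose that
\begin{enumerate}
\item $C(b)\to D(fb)$ is surjective on components for all $j\le n$ and $b\in\partial C_j$;
\item $f$ reflects the invertibility of $j$-morphisms for $1\le j\le n$.
\end{enumerate}
Then $C(b)\to D(fb)$ is $(n-j)$-connected for all $b\in\partial C_j$.
\end{lem}

\begin{proof}
We show by induction on $k$ that the map is $k$-connected whenever $j+k\le n$. The case $k=0$ is (1). Let $k\ge1$ and $x,y\in C(b)$. By induction, $C(x,y)\to D(fx,fy)$ is $(k-1)$-connected. By (2) and completeness, its pullback to the invertible components of the target is the induced map on spaces of paths. That map is therefore $(k-1)$-connected.
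\end{proof}

\section{Technical results on collared manifolds}\label{appCollared}

This appendix contains the proof of Proposition~\ref{fibrant}. We use the following consequence of Lacher's work on cell-like maps.

\begin{thm}[\cite{Lacher}]\label{lacher}
A proper map between Euclidean neighbourhood retracts whose point inverses are nonempty and contractible is a homotopy equivalence.
\end{thm}

We only apply it to finite unions of manifolds with corners along faces, and to open subsets of polyhedra.

\subsection{Filling open boxes}
The collared manifolds over $\R^m$, for varying $m$, form a cubical set.

\begin{lem}\label{box}
Let $F$ be a facet of $I^m$, and let $K$ be the union of the other facets. Every compatible collection of collared manifolds on the facets of $K$ extends to a collared manifold $W$ over $\R^m$ such that $K\subset I^m$ and $F\subset I^m$ are $W$-equivalences.
\end{lem}

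\begin{proof}
Write $z=(y,t)\in\R^{m-1}\times\R$, and assume by symmetry that $F=\{t=1\}$. Choose $0<\epsilon<1/4$ such that the given manifolds are independent of each $z_i$ where $z_i\notin[2\epsilon,1-2\epsilon]$. Extending them constantly in their normal directions gives a manifold $V$, with the same independence property, over
\[U=\{t<2\epsilon\}\cup\bigcup_i\{y_i\notin[2\epsilon,1-2\epsilon]\}.\]

\emph{The construction.} Choose smooth functions $\beta$ and $\kappa$ as follows.
\begin{itemize}
\item The function $\beta\colon\R\to I$ is positive exactly on $(\epsilon/2,1-\epsilon/2)$, equals $1$ exactly on $[\epsilon,1-\epsilon]$, and has $\beta'\ne0$ where $0<\beta<1$.
\item We have $\kappa(t)=t$ for $t\le1-\epsilon$, $\kappa'(t)>0$ for $t<1-\epsilon/2$, and $\kappa(t)=1$ for $t\ge1-\epsilon/2$.
\end{itemize}
Put
\[\psi(y)=1-\prod_i\beta(y_i),\qquad\rho(y,t)=(y,\psi(y)\kappa(t)),\qquad W=\rho^*V.\]
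The map $\rho$ takes values in $U$, because $\psi$ vanishes on $[\epsilon,1-\epsilon]^{m-1}$.

\emph{Transversality.} It suffices to show that $\partial_t$ lies in the sum of the image of $d\rho$ and the image of the tangent space of $V$. If $\psi(y)\kappa(t)\notin[2\epsilon,1-2\epsilon]$, then $\partial_t$ is tangent to $V$. Otherwise $\psi(y)>0$, and there are two cases.
\begin{itemize}
\item If $t<1-\epsilon/2$, then $d\rho(\partial_t)$ is a nonzero multiple of $\partial_t$.
\item If $t\ge1-\epsilon/2$, then $0<\psi(y)<1$. So all factors $\beta(y_i)$ are positive and one of them is less than $1$. For this $i$, the vector $\partial_{y_i}$ is tangent to $V$, and $d\rho(\partial_{y_i})-\partial_{y_i}=(\partial\psi/\partial y_i)\,\partial_t\ne0$.
\end{itemize}

\emph{Collars.} Where some $y_i\notin[\epsilon/2,1-\epsilon/2]$, we have $\rho(y,t)=(y,\kappa(t))$. The numbers $t$ and $\kappa(t)$ are equal or both exceed $1-\epsilon$, so $W=V$ there. Where $t<2\epsilon$, we have $\psi(y)\kappa(t)<2\epsilon$, so again $W=V$. Where $t>1-\epsilon/2$, the map $\rho$ does not depend on $t$. Hence $W$ is collared and has the given faces.

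\emph{Homotopy types.} Let $q\colon\R\to[\epsilon,1-\epsilon]$ be the nearest point retraction, which we also apply coordinatewise. Put $K'=q(K)\subset U$. The fibres of $V$ over $\rho(z)$ and $q\rho(z)$ agree. So, over $I^m$, the manifold $W$ and its complement are pulled back from $V_{K'}$ and $V^c_{K'}$ along
\[g=q\rho\colon I^m\to K'.\]
By Theorem~\ref{lacher} and two-out-of-three, it suffices to show that $g$, $g|_K$ and $g|_F$ have nonempty contractible point inverses.

On $K$ we have $g=q$. A point inverse is then a nonempty union of faces of a box that share a vertex, so it is contractible.

For the other two maps, fix $(y',t')\in K'$, and let $S$ be the set of $i$ with $y'_i\in\{\epsilon,1-\epsilon\}$. If $S$ is empty, the point inverses of $g$ and $g|_F$ are an interval and a point. Suppose that $S$ is nonempty, and put
\[R=q^{-1}(y')\cap I^{m-1},\qquad\Lambda=q^{-1}(t')\cap I.\]
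We identify $R$ with $[0,\epsilon]^S$ using the distances from $y_i$ to $\{0,1\}$. Then $\psi$ is nonincreasing in each coordinate and $\psi(0)=1$. So $R_a=\{y\in R\mid\psi(y)\ge a\}$ is star-shaped about $0$ for every $a\le1$. The set $\Lambda$ is one of $[0,\epsilon]$, $\{t'\}$ and $[1-\epsilon,1]$.

The point inverse of $g|_F$ is $\{y\in R\mid\psi(y)\in\Lambda\}$. If $1\in\Lambda$, this is $R_{1-\epsilon}$. Otherwise the coordinates $u_i=-\log\beta(y_i)$ identify it with the nonempty convex set
\[\{u\in[0,\infty)^S\mid1-e^{-\sum u_i}\in\Lambda\}.\]

The point inverse of $g$ is $\{(y,t)\in R\times I\mid\psi(y)\kappa(t)\in\Lambda\}$. Let $a=\min\Lambda$. If $a=0$, decreasing $t$ deforms it onto $R\times\{0\}$. If $a>0$, decreasing $t$ deforms it onto the graph over $R_a$ of the continuous function $y\mapsto\kappa^{-1}(a/\psi(y))$, where $\kappa$ is inverted on $[0,1-\epsilon/2]$. In both cases it is contractible.
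\end{proof}

\subsection{The boundary fibrations}

\begin{proof}[Proof of Proposition~\ref{fibrant}]
Let $J\subset I^l$ be the union of all facets except one, which we may take to be $F_0=\{s_l=1\}$. A lifting problem for $J\subset I^l$ provides compatible collared manifolds on the facets of
\[K=(I^j\times J)\cup(\partial I^j\times I^l).\]
On a facet $x_i=e$ we use the iterated source or target, extended constantly in $x_{i+1},\dots,x_j$. Any collared extension over $\R^{j+l}$ is a family of shape $1^j$. We must find one that is an $h$-block bundle, respectively a bundle.

\emph{The case of $\tG$.} Let $W$ be the extension of Lemma~\ref{box}. Let $A$ be a face of $I^j$, and let $v$ be a vertex of $J$. Inclusions of faces of $J$ become $W$-equivalences after multiplying by $A$. Since $J$ is collapsible, Remark~\ref{gluing} shows that $A\times\{v\}\subset A\times J$ is a $W$-equivalence.

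If $A$ is a proper face, then $A\times\{v\}\subset A\times I^l$ is a $W$-equivalence by hypothesis, and hence so is $A\times J\subset A\times I^l$. Gluing over all proper faces, we find that $I^j\times J\subset K$ is a $W$-equivalence. Thus all inclusions in
\[I^j\times\{v\}\subset I^j\times J\subset K\subset I^{j+l}\supset I^j\times F_0\]
are $W$-equivalences. The only faces of $I^l$ not contained in $J$ are $F_0$ and $I^l$. By two-out-of-three, $W$ is an $h$-block bundle.

\emph{The case of $G$.} This is the usual proof of isotopy extension. We may assume that $N$ is finite. Let $\epsilon$, $U$ and $V$ be as in the proof of Lemma~\ref{box}. Let $C\subset I^{j+l}\cap U$ be the closed set where some coordinate other than $s_l$ lies outside $(\epsilon,1-\epsilon)$. We choose a vector field $Z$ on $I^{j+l}\times\R^N$ such that:
\begin{itemize}
\item $Z$ projects to $\partial/\partial s_l$ on $I^l$, and is tangent to $V$ over $C$;
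\item the $x_i$-component of $Z$ vanishes where $x_i\notin(\epsilon,1-\epsilon)$;
\item $Z=\partial/\partial s_l$ where $s_l\notin(\epsilon,1-\epsilon)$, and outside a compact set.
\end{itemize}
These conditions can be met locally, because $V\to\R^l$ is a submersion and $V$ is independent of each coordinate outside $[2\epsilon,1-2\epsilon]$. They are convex, so a partition of unity produces $Z$.

The flow of $Z$ exists from $s_l=0$ to $s_l=1$, and it preserves $C\times\R^N$ and its complement. Let $W$ be the manifold swept out by the face $s_l=0$. It agrees with $V$ over $C$, it is independent of $s_l$ near $s_l=0,1$, and it is submersive over $I^l$. Its constant extension over $\R^{j+l}$ is the required bundle.
\end{proof}

\section{Inverses of $h$-cobordisms in high dimensions}

In this appendix, cobordisms are products over the boundary. A cobordism is \emph{trivial} if it is diffeomorphic to a product relative to its source and its side. Corners are rounded where necessary. We use the following classical results about compact smooth manifolds of dimension at least $5$.
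\begin{enumerate}
\item[(a)] Every $h$-cobordism $V$ on such a manifold can be followed by an $h$-cobordism $V'$ such that $V\cup V'$ is trivial. Every $h$-cobordism on a ball is trivial. These are consequences of the $s$-cobordism theorem and the realization of torsions \cite[\S\S10--11]{Milnor}.
\item[(b)] If $D$ is a ball, every diffeomorphism of $D\times I$ that is the identity near $D\times\{0\}\cup\partial D\times I$ is isotopic to the identity through such diffeomorphisms \cite{Cerf}.
\end{enumerate}

\begin{prop}\label{highdim}
Let $j\ge5$, and let the $(j+1)$-cell $W$ be an $h$-cobordism with source $M$. Then $W$ can be followed by an $h$-cobordism $W'$ such that $W\cup W'$ and $c(M)$ lie in the same component of $G_{j+1}$.
\end{prop}

\begin{proof}
If $N=\infty$, we regard $W$ as embedded in some finite codimension at least $3$. The complements of $W$ and of its two ends are then simply connected. The inclusions between them are homology isomorphisms by the Thom isomorphism. So $W$ is still an $h$-cobordism, and we may assume that $N$ is finite.

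Let $D=I^j\times D^N$, where the disc $D^N\subset\R^N$ is so large that $W$ lies over its interior. Let $M'\subset D$ be the target of $W$. Consider a cobordism $A$ on $D$, with a neat subcobordism $V$ on $M'$, both of them products near the source and over $\partial D$. We call $(A,V)$ \emph{admissible} if each of $A$, $V$ and $A\setminus V$ is homotopy equivalent to both of its ends by inclusion. By (a), $A$ is then trivial. We can choose a trivialization in which $V$ is also a product near the target. So every admissible pair is realized by a cell with source $M'$ that is an $h$-cobordism.

\emph{Step 1: making the submanifold trivial.} By (a), there is an abstract $h$-cobordism $V$ on $M'$ such that $W\cup V$ is trivial. It is a product outside the part $V_0$ that lies over a compact codimension zero submanifold $M_0$ of the interior of $M'$. Let $T$ be a normal disc bundle of $M_0$ in the interior of $D$. Since $M_0\to V_0$ is a homotopy equivalence, $T$ extends to a disc bundle $T_V$ over $V_0$. Consider the pair
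\[\bigl((D\times I)\cup_{T\times\{1\}}T_V,\ \ (M'\times I)\cup_{M_0\times\{1\}}V_0\bigr).\]
Both $T$ and the rest of $\partial T_V$ include into $T_V$ by homotopy equivalences, and this remains true after removing the zero section. So the pair is admissible. Its submanifold is diffeomorphic to $V$. After composing $W$ with the corresponding cell, we may assume that $W$ is trivial as an abstract cobordism.

\emph{Step 2: making the exterior trivial.} A tubular neighbourhood of $W$ is now a product. The closure $E$ of its complement in $D\times I$ is therefore an $h$-cobordism with a product structure on its side. By (a), there is an $h$-cobordism $E'$ such that $E\cup E'$ is trivial. Let $T'$ be the tubular neighbourhood of the target $M'$, and glue $T'\times I$ to the side of $E'$. The pair $(E'\cup(T'\times I),\,M'\times I)$ is admissible by the gluing lemma. After composing with the corresponding cell, we may assume that the pair $(D\times I,W)$ is trivial.

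\emph{Step 3: the isotopy.} We now have a diffeomorphism $f$ of $D\times I$, equal to the identity near $D\times\{0\}\cup\partial D\times I$, with $f(M\times I)=W$. By (b), there is an isotopy $f_s$ from the identity to $f$. We may arrange that the $f_s$ are products near $D\times\{1\}$, and that they are constant in $s$ near $s=0,1$. The manifolds $f_s(M\times I)$ then form an edge of $G_{j+1}$ from $c(M)$ to $W$. The composite of the cells used in Steps 1 and 2 is the required $W'$.
\end{proof}

\end{document}
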